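\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\tG}{\widetilde G}
\newcommand{\imm}{\operatorname{imm}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On the immersion and embedding dimensions]
{The immersion and embedding dimensions of real and oriented Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{primary 57R42, secondary 57R40, 55N22}
\keywords{Immersion, embedding, Grassmann manifold, Euler class.}

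\begin{abstract}
We first construct new immersions and embeddings of the manifold $\tG_{n,k}$ of oriented
$k$-planes in $\R^n$, for odd $k\geq 3$. We then prove non-immersion theorems for $\tG_{n,k}$
and for the unoriented Grassmann manifold $G_{n,k}$. Together, these results determine the
immersion and embedding dimensions of all these manifolds $(k\leq n-k)$ with an error
$O(k\log(n/k))$. The main term is $(2k-1)(n-k)$ for $\tG_{n,k}$ with $k$ odd, and Whitney's
$2k(n-k)$ in every other case. In particular, the immersion dimension of $\tG_{n,3}$ is
$5n-O(\log n)$; the bounds found by Fukaya in 2008 were about $3n$ and $6n$.
\end{abstract}

\maketitle

\section{Introduction and some preliminaries}\label{sec:intro}

For a smooth closed $d$-manifold $M$, the {\em immersion dimension} $\imm(M)$ is the least $N$
such that $M$ immerses in $\R^N$. The {\em embedding dimension} $\emb(M)$ is defined likewise.
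Whitney's theorem gives $\imm(M)\leq\emb(M)\leq 2d$, and Cohen's theorem (\cite{cohen}) gives
$\imm(M)\leq 2d-\alpha(d)$ for $d>1$. Throughout, $\alpha(j)$ is the number of ones in the binary
expansion of $j$, and $\nu(j)$ is the exponent of $2$ in $j$. By Hirsch's theorem
(\cite{hirsch}), $M$ immerses in codimension $c\geq1$ precisely when its stable normal bundle is
represented by a bundle of rank $c$.

Let $G_{n,k}$ and $\tG_{n,k}$ be the Grassmann manifolds of $k$-planes and of oriented $k$-planes
in $\R^n$. We put $l=n-k$ and assume $1\leq k\leq l$. Both manifolds have dimension $kl$. If $M$
is either of them and $\gamma$ is its canonical $k$-plane bundle, then
\begin{equation}\label{tangent}
TM\oplus(\gamma\otimes\gamma)\cong n\gamma .
\end{equation}

Finding their immersion dimensions is an old problem. For $G_{n,1}=\R P^{n-1}$ it has been solved
up to a logarithmic error, by the work of Astey \cite{astey} and Davis \cite{davis}. For larger
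$k$, Lam \cite{lam} gave the upper bound $\binom n2$, and Oproiu \cite{oproiu} and Hiller and
Stong \cite{hillerstong} derived lower bounds from Stiefel-Whitney classes. Such lower bounds can
be very weak. If $n$ is a power of $2$, then $w(\gamma)^n=1$, so by \eqref{tangent} the normal
classes vanish above degree $k(k-1)$. For $\tG_{n,3}$ with $n=2^t-1\geq15$, Fukaya \cite{fukaya}
obtained
$$3l+9\leq\imm(\tG_{n,3})\leq 6l-3.$$
The integrality theorems of Atiyah and Hirzebruch \cite{ah} and Mayer \cite{mayer} give stronger
bounds in even dimensions; they were applied to homogeneous spaces of maximal rank by Walgenbach
\cite{walgenbach}. As far as we know, for odd $k\geq3$ not even the asymptotic size of
$\imm(G_{n,k})$ or $\imm(\tG_{n,k})$ has been determined.

Korba\v s \cite{korbas} used the Gysin sequence of the
covering $\tG_{n,k}\to G_{n,k}$ to turn questions about $\tG_{n,k}$ into questions about
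polynomials reduced modulo $w_1$. The method has since been applied to cohomology rings,
cup-length and topological complexity (\cite{mw}, \cite{subotic}, \cite{jops}). Its basic
observation is that multiplication by $w_1$ on $H^j(G_{n,k};\F_2)$ is injective for $j<l$. By
Poincar\'e duality (see \cite{mw}), every polynomial in the classes $w_i(\gamma)$ then vanishes
on $\tG_{n,k}$ in degrees above $(k-1)l$. In particular, the normal Stiefel-Whitney classes do
not obstruct an immersion in codimension $(k-1)l$.

In Section \ref{sec:upper} we pass to the projective bundle of $\gamma$. For
odd $k$ this removes the higher obstructions too, at a cost of $k-1$ dimensions. In Section
\ref{sec:lower} we use Gysin sequences in complex cobordism to turn an immersion into a relation
between polynomials. We refute the relation in a ring where $xy(x+y)$ is equal
to the number $2$. In Section \ref{sec:main} we combine the two parts and obtain, for both $\imm$
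and $\emb$, the values
$$
\begin{array}{ll}
(2k-1)l+O(k\log(n/k))&\text{ for }\tG_{n,k},\ k\text{ odd},\\[1mm]
2kl-O(k\log(n/k))&\text{ in all other cases.}
\end{array}
$$
The new results are the constructions for odd $k$ and the lower bound for $G_{n,k}$ with odd
$k\geq3$. The latter cannot be obtained by passing to the double cover. For even $k$, a bound of
the same order as ours can presumably be extracted from \cite{walgenbach}, and we claim no
novelty there. We do not find the exact dimensions, which are unknown in general even for $k=1$.

\section{On immersions and embeddings of $\tG_{n,k}$ for odd $k$}\label{sec:upper}

The result of this section is the following.

\begin{theorem}\label{th:upper}
If $k$ is odd and $3\leq k\leq l$, then
\begin{enumerate}
\item $\imm(\tG_{n,k})\leq(2k-1)l+k-1$;
\item $\emb(\tG_{n,k})\leq(2k-1)(l+1)$.
\end{enumerate}
\end{theorem}

Its proof needs some preparation. We write $S(\xi)$ and $P(\xi)$ for the sphere bundle and the
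projective bundle of a vector bundle $\xi$.

\begin{fact}[\cite{hh}, \cite{haefliger}]\label{fact:haefliger}
Let $M$ be a smooth closed $d$-manifold.
\begin{enumerate}
\item[(i)] If $2N>3d$ and some map $S(TM)\to S^{N-1}$ commutes with the antipodal involutions,
then $M$ immerses in $\R^N$.
\item[(ii)] If $2N\geq3(d+1)$ and some map $(M\times M)\setminus\mathrm{diag}\to S^{N-1}$ carries
the interchange of factors to the antipodal involution, then $M$ embeds in $\R^N$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:descent}
Let $\pi:P\to B$ be a smooth fibre bundle over a compact manifold, possibly with boundary. Assume
that the fibre is a closed manifold of Euler characteristic $1$. Let $\xi$ be a real vector
bundle of rank $N$ over $B$, with $\dim B<2(N-1)$. If $\pi^*\xi$ has a nowhere zero section, then
so does $\xi$.
\end{lemma}

\begin{proof}[\rm Proof]
Let $\xi^+$ be the fibrewise one-point compactification of $\xi$. The stable cohomotopy Euler
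class of $\xi$ is the fibrewise stable map $e:B\times S^0\to\xi^+$ given by the zero section.
When $\dim B<2(N-1)$, the bundle $\xi$ has a nowhere zero section if and only if $e=0$
(\cite[Part II, \S4]{cj}).

Let $P_+$ be $P$ with a base point added to each fibre. The hypothesis implies that the composite
of $\pi:P_+\to B\times S^0$ with $e$ is zero. The Becker-Gottlieb transfer (\cite{bg},
\cite{cj}) is a fibrewise stable map $\tau:B\times S^0\to P_+$ such that the degree of $\pi\tau$
on each fibre is the Euler characteristic, here $1$. Hence $\pi\tau$ is a fibrewise stable
equivalence, and $e\pi\tau=0$ gives $e=0$.
\end{proof}

The next lemma is the geometric form of the substitution $w_1=0$.

\begin{lemma}\label{lem:modw1}
Let $\pi:P\to\tG_{n,k}$ be the projective bundle of $\gamma$, and let $E$ be the canonical bundle
over $G_{n,k-1}$. Then $P$ is the sphere bundle of
$\zeta=\mathrm{Hom}(\det E,E^\perp)$, and $\pi^*\gamma$ is the pullback of $E\oplus\det E$.
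\end{lemma}

\begin{proof}[\rm Proof]
A point of $P$ is an oriented $k$-plane together with a line in it. Equivalently, it consists of
a $(k-1)$-plane $E$, a line in $E^\perp$, and an orientation of their sum. Such an orientation is
the same as an isometry from $\det E$ onto the line.
\end{proof}

\begin{proof}[\rm Proof of Theorem \ref{th:upper}]
Put $M=\tG_{n,k}$, $d=kl$ and $g=\dim G_{n,k-1}=(k-1)(l+1)$. Since $k$ is odd, the fibre
$\R P^{k-1}$ of $\pi:P\to M$ has Euler characteristic $1$.

\underline{Part (1)}. Let $N=d+g=(2k-1)l+k-1$. By \eqref{tangent} and Lemma \ref{lem:modw1},
$\pi^*TM$ is stably a pullback from the $g$-dimensional manifold $G_{n,k-1}$. So there is a
bundle $\beta$ of rank $g$ over $P$ such that $\pi^*TM\oplus\beta$ is stably trivial. This sum is
actually trivial, because its rank $N$ exceeds $\dim P=d+k-1$. We obtain a monomorphism from
$\pi^*TM$ to the trivial bundle $\R^N$.

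Let $\eta$ be the canonical line bundle over $P(TM)$. The monomorphism gives a nowhere zero
section of the pullback of $N\eta$ to $P(\pi^*TM)$, which is an $\R P^{k-1}$-bundle over $P(TM)$.
Since $2d-1<2(N-1)$, Lemma \ref{lem:descent} gives a nowhere zero section of $N\eta$, that is, an
equivariant map $S(TM)\to S^{N-1}$. We have $2N>3d$, and Fact \ref{fact:haefliger}(i) applies.

\underline{Part (2)}. Let $N=2g+l+1=(2k-1)(l+1)$, and embed $G_{n,k-1}$ in $\R^N$. The normal
bundle has rank $g+l+1$, and $\zeta$ has rank $l+1$. The space of monomorphisms
$\R^{l+1}\to\R^{g+l+1}$ is $(g-1)$-connected, so $\zeta$ is a subbundle of the normal bundle.
A tubular neighbourhood now yields an embedding $f:P=S(\zeta)\to\R^N$.

Let $K$ be the complement in $M\times M$ of an invariant open tubular neighbourhood of the
diagonal, and let $K'\subset P\times P$ be its preimage. Let $\eta$ be the line bundle of the
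covering $K\to K/\Z_2$. The map $K'/\Z_2\to K/\Z_2$ is a bundle with fibre
$\R P^{k-1}\times\R P^{k-1}$, and $(a,b)\mapsto f(a)-f(b)$ defines a nowhere zero section of the
pullback of $N\eta$. Since $2d<2(N-1)$, Lemma \ref{lem:descent} gives an equivariant map
$K\to S^{N-1}$. Now $K$ is an equivariant retract of $(M\times M)\setminus\mathrm{diag}$, and
$2N\geq3(d+1)$. Hence Fact \ref{fact:haefliger}(ii) applies.
\end{proof}

\section{On non-immersions of $\tG_{n,k}$ and $G_{n,k}$}\label{sec:lower}

In this section $n=2a$ is even, and $k=2m+\eps\leq a$ with $\eps\in\{0,1\}$. We put
$$h=\lfloor\log_2n\rfloor,\qquad
\sigma=\sum_{i=0}^{m-1}\bigl(\alpha(a-m+i)-\alpha(i)\bigr),\qquad
\kappa=\sigma+\nu(m!)+2m\eps .$$
For $m=0$, empty products and determinants are equal to $1$.

\begin{theorem}\label{th:lower}
With this notation,
\begin{enumerate}
\item if $k$ is even, then $\imm(\tG_{n,k})\geq2kl-2k-1-2\kappa$;
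\item if $k$ is odd and $n>6(\kappa+h)+1$, then
$$\imm(G_{n,k})\geq2kl+8m-2-12(\kappa+h).$$
\end{enumerate}
\end{theorem}

The use of cobordism Euler classes over a product of classifying spaces of $\Z_2$ goes back to
Astey \cite{astey} and Davis \cite{davis}, who treated $k=1$. Before giving the proof, we prepare
the ring in which these classes will be evaluated.

Let $\Z_{(2)}^{\wedge}$ be the ring of $2$-adic integers, $\Q_2$ its fraction field, and
$$D=\Z_{(2)}^{\wedge}[[x,y]]\big/\bigl(2-xy(x+y)\bigr),\qquad A=x^2+xy+y^2 .$$
This is a complete regular local ring of characteristic $0$. Its maximal ideal is
$\mathfrak m=(x,y)$, and its associated graded ring is $\F_2[x,y]$. Thus the $\mathfrak m$-adic
order $\ord$ is additive on products, and $\ord2=3$.

Let $F$ be the formal group law of the elliptic curve
$$Y^2+AXY+Y=X^3$$
over $D$, in the parameter $z=-X/Y$ (\cite[Chapter IV]{silverman}). This curve and the cubic
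equation for its points of order two appear in Rezk's work \cite{rezk}. We write $\bar z$ for the
formal inverse of $z$, and $\sim$ for equality up to a unit. Define elements of $D[[z]]$ by
$$u=u(z)=1/X,\qquad u'=u(z+_Fy),\qquad q=uu'.$$
When several variables $z_i$ are present, $u_i$, $u_i'$, $q_i$ are the corresponding series.

\begin{lemma}\label{lem:curve}
The following statements hold.
\begin{enumerate}
\item[(i)] The elements $x$, $y$, $-x-y$ are points of order two of $F$, and $x+_Fy=-x-y$. At each
of these points $t$ we have $u(t)=-t^2$.
\item[(ii)] We have $u\sim z^2$ and $u_1-u_2\sim(z_1+_Fz_2)(z_1-_Fz_2)$.
\item[(iii)] We have $u'=-(u+y^2)/(1+yu)$. Consequently
$$u^2+y(y+q)u+q=0,\qquad \frac{dq}{du}=\frac{u'-u}{1+yu},$$
and $q_1-q_2\sim(u_1-u_2)(u_1-u_2')$.
\item[(iv)] Let $\psi=\sum_jc_jy^{3j}$ be a polynomial with $c_j\in\Z$ and $c_0\neq0$. Then, in
$D$, we have $\ord\psi\leq3\nu(c_0)$, and $\psi$ is not divisible by $y^{\nu(c_0)+1}$.
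\end{enumerate}
\end{lemma}

\begin{proof}[\rm Proof]
\underline{Part (i)}. The three elements are the roots of $t^3-At+2$. For each root $t$, the
point $(X,Y)=(-t^{-2},t^{-3})$ lies on the curve and satisfies $2Y+AX+1=0$. So it has order two,
and its parameter is $z=t$. These three points are distinct, hence the sum of two of them is the
third.

\underline{Part (ii)}. The standard expansion of $X$ gives $u\sim z^2$, and $u(\bar z)=u(z)$.
So $u_1-u_2$ is divisible by the two non-associate primes $z_1-z_2\sim z_1-_Fz_2$ and
$z_1-\bar z_2\sim z_1+_Fz_2$ of $D[[z_1,z_2]]$. Setting $z_2=0$ shows that the quotient by their
product is a unit.

\underline{Part (iii)}. Translation by the point $y$ commutes with inversion on the curve. Over
the fraction field of $D$, it therefore induces a fractional linear involution of the $u$-line.
By (i), this involution takes $0$ to $-y^2$ and $-x^2$ to $-(x+y)^2$. The involution
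$u\mapsto-(u+y^2)/(1+yu)$ does the same, because $(x+y)^2(1-yx^2)=y^2-x^2$ in $D$. The two maps
agree at $0$, $-y^2$ and $-x^2$, so they coincide.

It follows that $u+u'=-y(y+q)$, which gives the quadratic equation. The formula for $dq/du$ is
obtained by differentiation. Finally,
$$(u_1-u_2)(u_1-u_2')=u_1^2+y(y+q_2)u_1+q_2=(q_2-q_1)(1+yu_1).$$

\underline{Part (iv)}. If $c_j\neq0$, then $c_jy^{3j}$ is an odd multiple of
$(xy(x+y))^{\nu(c_j)}y^{3j}$, and has order $3\nu(c_j)+3j$. Terms of equal order have different
$\nu(c_j)$. Their leading forms in $\F_2[x,y]$ are then divisible by different exact powers of
$x$, and cannot cancel. This proves the first claim.

The same term is divisible exactly by $y^{\nu(c_j)+3j}$, and the quotient reduces to
$x^{2\nu(c_j)}$ in $D/(y)=\F_2[[x]]$. Again there is no cancellation, which proves the second
claim.
\end{proof}

\begin{remark}
The graded ring $\F_2[x,y]$ contains the ring $\F_2[w_2,w_3]$ of \cite{korbas}, with
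$w_2=A$ and $w_3=xy(x+y)$. For the reductions $g_i$ of the dual classes modulo $w_1$, one has
$x^i+y^i+(x+y)^i=w_3g_{i-3}$. Thus Korba\v s's relation $g_{2^t-3}=0$ says that
$y^a\in(x^a,(x+y)^a)$ for $a=2^t$. This is why mod $2$ methods fail for such $a$. The next lemma
shows that the degeneration disappears, up to a logarithm, once $w_3$ is set equal to $2$.
\end{remark}

\begin{lemma}\label{lem:ideal}
Let $B\geq0$ and $0\neq\psi\in D$. If $y^B\psi\in(x^a,(x+y)^a)$, then
$$B\geq n-1-2\ord\psi-6h .$$
\end{lemma}

\begin{proof}[\rm Proof]
Use the coordinates $x$ and $s=x+y$, and call a polynomial over $\Q_2$ integral if its
coefficients are $2$-adic integers. We first prove the following claim.

{\em Let $\phi\in\Q_2[x,s]$ be homogeneous of degree $j$, with $B+2j\leq n-2$. If $y^B\phi$ is
integral modulo $(x^a,s^a)$, then $2^h\phi$ is integral.}

Write $\phi=\sum_t\phi_tx^ts^{j-t}$. For $0\leq r\leq B+j$, the coefficient of $x^rs^{B+j-r}$ in
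$(s-x)^B\phi$ is
$$\sum_t(-1)^{r-t}\binom B{r-t}\phi_t=(-1)^r\binom{B+j}rQ(r),$$
where
$$Q(r)=\frac{B!}{(B+j)!}\sum_t(-1)^t\phi_t\,(r)_t\,(B+j-r)_{j-t}$$
and $(\,\cdot\,)_t$ denotes the falling factorial. Thus $Q$ is a polynomial of degree at most $j$.

The monomials that survive modulo $(x^a,s^a)$ correspond to
$\min(B+j+1,\,n-1-B-j)\geq j+1$ consecutive values of $r$. Since $B+j<n$, we have
$\nu\binom{B+j}r\leq h$. Hence $2^hQ$ takes integral values at $j+1$ consecutive integers, and so
at all integers. It follows that $2^h(s-x)^B\phi$ is integral. By Gauss's lemma so is $2^h\phi$,
and the claim is proved.

Now put $i=\ord\psi+3h$, and suppose that $B+2i\leq n-2$. Lift $\psi$ to an integral power series
$\widetilde\psi$, and let
$$\phi=\widetilde\psi/(2-xys)\in\Q_2[[x,s]].$$
By hypothesis, $y^B\widetilde\psi$ is an integral multiple of $2-xys$ modulo $(x^a,s^a)$. So
$y^B\phi$ is integral modulo $(x^a,s^a)$. By the claim, the homogeneous components of $2^h\phi$
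of degrees at most $i$ are integral. Therefore $2^h\widetilde\psi$ is an integral multiple of
$2-xys$ modulo $(x,s)^{i+1}$, and $2^h\psi\in\mathfrak m^{i+1}$. This contradicts
$\ord(2^h\psi)=i$.
\end{proof}

We also need the Catalan numbers $\mathrm{Cat}_j=\binom{2j}j/(j+1)$.

\begin{lemma}\label{lem:catalan}
The integer $H=\det(\mathrm{Cat}_{a-2m+i+j})_{0\leq i,j<m}$ is nonzero, and $\nu(H)=\sigma-m$.
\end{lemma}

\begin{proof}[\rm Proof]
Put $r=a-2m\geq0$. The known evaluation of this determinant (see \cite{krattenthaler}) is
$$H=\prod_{i=0}^{m-1}\frac{i!\,(m+i)!\,(2r+2i)!}{(2i)!\,(r+i)!\,(r+m+i)!}.$$
Since $\nu(j!)=j-\alpha(j)$, the $i$th factor has valuation $\alpha(r+m+i)-\alpha(m+i)$. The
identity $\sum_{i<2m}\alpha(i)=2\sum_{i<m}\alpha(i)+m$ gives
$\sum_{i<m}\alpha(m+i)=\sum_{i<m}\alpha(i)+m$, and the lemma follows.
\end{proof}

\begin{proof}[\rm Proof of Theorem \ref{th:lower}]
Let $M=\tG_{n,k}$ if $\eps=0$, and $M=G_{n,k}$ if $\eps=1$. Suppose that $M$ immerses in $\R^N$,
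and put $C=\lceil(N+k)/2\rceil$.

\underline{Step 1: an equivariant map}. Consider the group
$\Gamma=(S^1)^m\times(\Z_2)^\eps\times\Z_2$. Let $L_1,\dots,L_m$ be the standard complex
representations of the circles. Let $\lambda$ be the sign representation of the middle factor,
present only if $\eps=1$, and let $\eta$ be that of the last factor. Juxtaposition will denote
tensor products. Put
$$W=\bigoplus_iL_i\oplus\eps\lambda,\qquad U_2=\bigoplus_iL_i^2,$$
$$U_1=\bigoplus_{i<j}(L_iL_j\oplus L_i\bar L_j)\oplus\eps\bigoplus_i\lambda L_i .$$
Then $W$ has real dimension $k$, and as real representations
$$\mathrm{Sym}^2W\cong U_1\oplus U_2\oplus\R^{m+\eps},\qquad
W\otimes W\cong2U_1\oplus U_2\oplus\R^k .$$

Let $V$ be the Stiefel manifold of linear isometries $v:W\to\R^n$. It lies in the product of
spheres
$$Z=\prod_iS(nL_i)\times S(n\lambda)^\eps,$$
formed by the linear maps whose restriction to each summand of $W$ has the same norm as an
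isometry. Within $Z$, it is the zero set of the equivariant map that takes $v$ to the
$(U_1\oplus U_2)$-component of $v^*v\in\mathrm{Sym}^2W$.

By \eqref{tangent}, the immersion gives a monomorphism
$n\gamma\to(\gamma\otimes\gamma)\oplus\R^N$. Its pullback to $V$ is an equivariant family of
injective linear maps $nW\to(W\otimes W)\oplus\R^N$. Evaluating them, we obtain a nowhere zero
$\Gamma$-map
$$V\times S(n\eta W)\longrightarrow\eta\,(2U_1\oplus U_2\oplus\R^{2C}).$$
Extend it equivariantly to $Z\times S(n\eta W)$, and combine it with the map whose zero set is
$V$. The result is a nowhere zero $\Gamma$-map
\begin{equation}\label{eqmap}
Z\times S(n\eta W)\longrightarrow U_1\oplus U_2\oplus\eta\,(2U_1\oplus U_2\oplus\R^{2C}).
\end{equation}

\underline{Step 2: the Gysin sequences}. Since $n$ is even, the representations $nL_i$,
$n\lambda$, $n\eta W$ and the target of \eqref{eqmap} are all complex. Let $z_i$, $x$, $y$ be the
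Euler classes in complex cobordism of $L_i$, $\lambda\otimes\mathbb C$, $\eta\otimes\mathbb C$.

The Borel construction of $\prod_iS(nL_i)$ is $(\mathbb CP^{n-1})^m\times B(\Z_2)^{1+\eps}$. By
Landweber \cite{landweber}, its cobordism ring is
$$R=MU^*[[x,y,z_1,\dots,z_m]]\big/\bigl([2](x),[2](y),z_1^n,\dots,z_m^n\bigr),$$
with $x$ omitted if $\eps=0$. This ring is concentrated in even degrees. So, if $\eps=1$, the
Gysin sequence of $S(n\lambda)$ shows that the even part of the cobordism ring of the Borel
construction of $Z$ is $R/(x^a)$. The Gysin sequence of $S(n\eta W)$ then shows that an element
of $R$ vanishing on the Borel construction of $Z\times S(n\eta W)$ lies in the ideal generated by
$\eps x^a$ and $e(n\eta W)$. By \eqref{eqmap}, the Euler class of the target is such an element.

Map $MU^*$ to $D$ by the homomorphism classifying $F$, and send $x$, $y$ to the elements of $D$
with the same names. This is allowed by Lemma \ref{lem:curve}(i). In $D[[z_1,\dots,z_m]]$ we
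obtain
\begin{equation}\label{member}
y^C\,e(U_1)\,e(U_2)\,e(\eta U_1)^2\,e(\eta U_2)\in J,
\end{equation}
where $J$ is generated by the $z_i^n$, by $\eps x^a$, and by
$(x+_Fy)^{\eps a}\prod_i(y+_Fz_i)^n$. By Lemma \ref{lem:curve}(i), (ii), it is also generated by
\begin{equation}\label{gens}
u_1^a,\ \dots,\ u_m^a,\qquad \eps x^a,\qquad (x+y)^{\eps a}\prod_i(u_i')^a .
\end{equation}

\underline{Step 3: passing to the variables $u_i$}. Put $\Delta=\prod_{i<j}(q_i-q_j)$, and note
that $q(x)=x^2(x+y)^2=4/y^2$. Lemma \ref{lem:curve}(ii), (iii) gives
\begin{align*}
q_i-q_j&\sim(z_i+_Fz_j)(z_i-_Fz_j)(y+_Fz_i+_Fz_j)(y+_Fz_i-_Fz_j),\\
q_i-4/y^2&\sim(x+_Fz_i)^2(y+_Fx+_Fz_i)^2,\\
u_i'-u_i&\sim y\,(y+_Fz_i+_Fz_i).
\end{align*}
Also $z_i+_Fz_i\sim z_i-\bar z_i$. Multiplying \eqref{member} by $e(U_1)$, we find that $J$
contains
\begin{equation}\label{member2}
y^{C-m}\,\Delta^2\prod_i(z_i-\bar z_i)(u_i'-u_i)(q_i-4/y^2)^\eps .
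\end{equation}

Since $u\sim z^2$, the ring $D[[z]]$ is free over $D[[u]]$ with basis $1,z$. Hence $D[[u]]$ is the
subring fixed by $z\mapsto\bar z$, and it contains $z+\bar z$. So the coefficient of $z$ in
$z-\bar z=2z-(z+\bar z)$ is $2$. Take the coefficient of $z_1\cdots z_m$ in \eqref{member2}, and
then multiply by $\prod_iu_i/(1+yu_i)$. By Lemma \ref{lem:curve}(iii), the ideal of
$D[[u_1,\dots,u_m]]$ generated by \eqref{gens} contains
\begin{equation}\label{member3}
2^my^{C-m}\,\Delta^2\prod_iu_i\,(q_i-4/y^2)^\eps\,\frac{dq_i}{du_i}.
\end{equation}

\underline{Step 4: taking residues}. The series $u'$ is invertible in $D[1/y][[u]]$. For
$\phi\in D[[u]]$, let
$$\rho(\phi)=\mathrm{Res}_{u=0}\ \frac{\phi\,du}{u^a(u')^a}\in D[1/y].$$
Then $\rho(u^a\phi)=0$ and $\rho((u')^a\phi)\in D$. Applying $\rho$ in each of the $m$ variables
therefore maps the ideal generated by \eqref{gens} into
$$D\quad\text{if }\eps=0,\qquad\qquad x^aD[1/y]+(x+y)^aD\quad\text{if }\eps=1 .$$
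We now compute the image of \eqref{member3}. Expanding both Vandermonde factors of $\Delta^2$
shows that it equals $2^mm!\,y^{C-m}\det(\mu_{i+j})_{0\leq i,j<m}$, where
$$\mu_r=\mathrm{Res}_{q=0}\ q^{r-a}\,u\,(q-4/y^2)^\eps\,dq .$$
Here we have changed the parameter from $u$ to $q=-y^2u+\cdots$, which is permitted over
$D[1/y]$.

Substitute $q=y^4T$ and $u=-y^2\Phi$. The quadratic equation of Lemma \ref{lem:curve}(iii) becomes
$$\Phi=T+\Phi^2-y^3T\Phi .$$
So $\Phi$ is a power series in $T$ whose coefficients are integer polynomials in $y^3$. The
constant term of the coefficient of $T^j$ is $\mathrm{Cat}_{j-1}$, for $j\geq1$. Moreover,
$$\mu_r=-y^{4(r-a+1)+2-2\eps}\cdot\bigl(\text{coefficient of }T^{a-1-r}\text{ in }
(y^6T-4)^\eps\Phi\bigr).$$
It follows that
$$\det(\mu_{i+j})=\pm\,y^{-4m(a-m)+2m-2m\eps}\,\Theta,$$
where $\Theta$ is an integer polynomial in $y^3$. The constant term of $\Theta$ is
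$(-4)^{m\eps}\det(\mathrm{Cat}_{a-2-i-j})$. Reversing the rows and the columns shows that this is
$(-4)^{m\eps}H$.

Thus the image of \eqref{member3} is $\pm y^B\psi$, with
$$B=C-4m(a-m)+m-2m\eps,\qquad \psi=2^mm!\,\Theta .$$
By Lemma \ref{lem:catalan}, the constant term of $\psi$ has valuation
$m+\nu(m!)+2m\eps+\sigma-m=\kappa$.

\underline{Proof of Part (1)}. Here $y^B\psi\in D$. Since $y$ is a prime of $D$, Lemma
\ref{lem:curve}(iv) gives $B\geq-\kappa$. We have $kl=4m(a-m)$, so $C\geq kl-m-\kappa$. The
assertion follows from $N\geq2C-k-1$.

\underline{Proof of Part (2)}. Put $B'=\max(B,0)$. Then $y^{B'}\psi$ lies in $D$ and in
$x^aD[1/y]+(x+y)^aD$. Since $x$ and $y$ are non-associate primes, $x^aD[1/y]\cap D=x^aD$. Hence
$y^{B'}\psi\in(x^a,(x+y)^a)$. Lemmas \ref{lem:curve}(iv) and \ref{lem:ideal} give
$$B'\geq n-1-6(\kappa+h).$$
The right-hand side is positive by assumption, so $B'=B$. Now $kl=4m(a-m)+n-4m-1$, and therefore
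$C\geq kl+5m-6(\kappa+h)$. The assertion again follows from $N\geq2C-k-1$.
\end{proof}

\section{On the immersion and embedding dimensions}\label{sec:main}

We can now compare the upper and the lower bounds. The integer $n$ is again arbitrary.

\begin{theorem}\label{th:main}
Let $1\leq k\leq l=n-k$ and $\delta=k\log_2(n/k)$.
\begin{enumerate}
\item For every $k$,
$$2kl-52\delta\leq\imm(G_{n,k})\leq\emb(G_{n,k})\leq2kl .$$
\item If $k$ is even, then
$$2kl-10\delta\leq\imm(\tG_{n,k})\leq\emb(\tG_{n,k})\leq2kl .$$
\item If $k$ is odd, then
$$(2k-1)l-13\delta\leq\imm(\tG_{n,k})\leq\emb(\tG_{n,k})\leq(2k-1)(l+1).$$
\end{enumerate}
\end{theorem}

\begin{proof}[\rm Proof]
The upper bounds come from Whitney's theorem and Theorem \ref{th:upper}. Part (3) is obvious for
the sphere $\tG_{n,1}$.

For the lower bounds, note that $\delta\geq k$ and $\delta\geq\log_2n$. For $n=2a$ we claim that
$\sigma\leq2\delta$. We may assume $m\geq1$. The binary digit of weight $2^b$ is a periodic
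function, with $2^b$ ones in each period. So it contributes at most $\min(2^b,m)$ to $\sigma$,
and it contributes nothing if $2^b\geq a$. Summing over $b$ and using $m\leq k/2$, we get
$$\sigma\leq m\bigl(\log_2(a/m)+3\bigr)\leq\tfrac k2\bigl(\log_2(n/k)+3\bigr)\leq2\delta .$$

\underline{Part (2)}. For even $n$ we have $\kappa\leq m+2\delta$, and Theorem \ref{th:lower}(1)
gives
$$\imm(\tG_{n,k})\geq2kl-3k-1-4\delta\geq2kl-8\delta .$$
For odd $n$, we apply this to the submanifold $\tG_{n-1,k}$, and lose at most $2k\leq2\delta$.

\underline{Part (3)}. Let $k\geq3$. Adding the last coordinate axis to a plane defines a map
$\tG_{n-2,k-1}\to\tG_{n,k}$. It pulls $\gamma$ back to $E\oplus\R$, where $E$ is the canonical
bundle. By \eqref{tangent}, it pulls the tangent bundle back to the stable class
$(n-2)E-E\otimes E$, which is the tangent class of $\tG_{n-2,k-1}$. Hirsch's theorem now gives
\begin{equation}\label{restrict}
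\imm(\tG_{n,k})-kl\geq\imm(\tG_{n-2,k-1})-(k-1)(l-1).
\end{equation}
We have $(k-1)\log_2\frac{n-2}{k-1}\leq\delta+\frac12$. So Part (2) yields
$$\imm(\tG_{n,k})\geq kl+(k-1)(l-1)-10\delta-5\geq(2k-1)l-13\delta .$$

\underline{Part (1)}. An immersion of $G_{n,k}$ gives an immersion of its double cover, so for
even $k$ we can use Part (2). Let $k$ be odd and $n$ even. Then $\kappa+h\leq3m+3\delta$.

If $n>6(\kappa+h)+1$, then Theorem \ref{th:lower}(2) gives
$$\imm(G_{n,k})\geq2kl-28m-2-36\delta\geq2kl-50\delta .$$
Otherwise $l<n\leq18m+18\delta+1\leq27\delta$, and Part (3) gives
$$\imm(G_{n,k})\geq2kl-l-13\delta\geq2kl-40\delta .$$
For odd $n$, we pass to the submanifold $G_{n-1,k}$, and again lose at most $2\delta$.
\end{proof}

In particular, $\imm(G_{n,k})/\dim G_{n,k}$ tends to $2$ as $n\to\infty$, uniformly in $k$. For
odd $k=o(n)$, the manifold $G_{n,k}$ needs $(1+o(1))n$ dimensions more than its double cover.

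For fixed $k$, the logarithmic order of the error in the immersion bounds (1) and (2) cannot be
lowered. Indeed, if $l=2^t-1$, then $\alpha(kl)=t$, and Cohen's theorem gives immersions in
$\R^{2kl-t}$.

For $k=3$, combining \eqref{restrict} with Theorems \ref{th:lower}(1) and \ref{th:upper}(1) gives
sharper constants.

\begin{corollary}
For every even $n\geq6$,
$$5n-22-2\alpha(n-4)\leq\imm(\tG_{n,3})\leq5n-13 .$$
\end{corollary}

\end{document}
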